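\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The sharp range of stability of diagonal heat kernel upper bounds for symmetric Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a regular Dirichlet form on a doubling space that satisfies a cutoff Sobolev inequality and a tail bound of order $\beta$ on its jump measure. We determine exactly when a Faber--Krahn inequality implies the on-diagonal heat kernel upper bound. Cho's sufficient condition $(1-\nu)\gamma<1+\nu$ is replaced by the optimal one: $(1-2\nu)\gamma<1$ or $\nu\ge1/4$. We also find the optimal range under $L^q$-tail bounds, including the borderline cases. In particular, the on-diagonal bound has a stable characterization, with no further hypothesis on the jumps, if the doubling exponent is at most $4\beta$. Above $4\beta$ no stable characterization exists: the bound can be destroyed by changing the jump kernel by a factor arbitrarily close to one.
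\end{abstract}

\tableofcontents

\section{Introduction}

On the diagonal, the heat kernel of the Laplacian on $\R^d$ equals $(4\pi t)^{-d/2}$. Up to a constant, this is the reciprocal of the volume of a ball of radius $\sqrt t$. For a regular Dirichlet form $(\sE,\sF)$ on a metric measure space $(M,d,\mu)$, with $V(x,r)=\mu(B(x,r))$, the corresponding upper bound is
\begin{equation}\tag*{DUE$(\beta)$}
p(t,x,x)\le \frac{C}{V(x,t^{1/\beta})},\qquad t>0,\ x\in M.
\end{equation}
One would like to describe this bound by conditions that are stable, in the sense that they survive bounded perturbations of the form.

On manifolds with the volume doubling property (VD), Grigor'yan \cite{Gr94} related DUE$(2)$ to the case $\beta=2$ of the Faber--Krahn inequality
\begin{equation}\tag*{FK$_\nu(\beta)$}
\lambda_1(D)\ge \frac{c}{r^\beta}\Big(\frac{V(x,r)}{\mu(D)}\Big)^{\nu},\qquad D\subset B(x,r)\text{ open}.
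\end{equation}
For strongly local forms and general $\beta$, Andres and Barlow \cite{AB15} added a cutoff Sobolev inequality CS$(\beta)$. Gao, Song, Yu and Zhang \cite{GSYZ} recently showed that a capacity upper bound cannot take its place here, although it can for two-sided stable-like estimates, by work of Murugan \cite{Mu26}.

If the form has a jump measure $J(x,dy)\mu(dx)$, its long jumps must also be controlled. Chen, Kumagai and Wang \cite{CKW21,CKW20} used a pointwise bound on the jump density. Grigor'yan, Hu and Hu \cite{GHHb} weakened it to
\begin{equation}\tag*{TJ$_q(\beta)$}
\|J(x,\cdot)\|_{L^q(B(x,r)^c)}\le Cr^{-\beta}V(x,r)^{-(1-1/q)}
\end{equation}
with $q\ge2$. The weakest condition of this family, which needs no density, is
\begin{equation}\tag*{TJ$(\beta)$}
J(x,B(x,r)^c)\le Cr^{-\beta}.
\end{equation}
Cho \cite{Cho} showed that TJ$(\beta)$ is not enough in general. He introduced the condition
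\begin{equation}\tag*{IJ$_{2,\gamma}(\beta)$}
\int_{B(x,2R)\setminus B(x,R)}\frac{J(x,dy)}{\sqrt{V(y,r)}}\le \frac{C}{R^\beta\sqrt{V(x,r)}}\Big(\frac Rr\Big)^{\beta\gamma},\qquad 0<r\le R,
\end{equation}
and proved the implication
\begin{equation}\label{e:impl}
\text{VD}+\text{TJ}(\beta)+\text{CS}(\beta)+\text{FK}_\nu(\beta)+\text{IJ}_{2,\gamma}(\beta)\implies\text{DUE}(\beta)
\end{equation}
for $(1-\nu)\gamma<1+\nu$. He also covered TJ$_q(\beta)$ for some $q<2$. His counterexamples have $\gamma=1+\eps$ and $\nu<\eps/4$, so they establish optimality only in the limit $\nu\to0$. This leaves two questions.

\medskip
\noindent\textbf{Question 1.} For which parameters is \eqref{e:impl} true?

\noindent\textbf{Question 2.} Where it fails, can DUE$(\beta)$ be characterized by some other stable condition?
\medskip

We answer both.

\begin{thm}\label{t:I1}
Let $\beta,\nu>0$ and $\gamma\ge0$. The implication \eqref{e:impl} holds for all spaces and forms if and only if
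\[
(1-2\nu)\gamma<1\qquad\text{or}\qquad \nu\ge 1/4 .
\]
If $\nu\ge1/4$, the hypothesis {\rm IJ}$_{2,\gamma}(\beta)$ can be omitted.
\end{thm}

Write VD$(\alpha)$ for the bound $V(x,R)\le C(R/r)^\alpha V(x,r)$, $r\le R$.

\begin{thm}\label{t:I2}
Let $\alpha,\beta>0$ and $q\in[1,2)$. The implication
\[
{\rm VD}(\alpha)+{\rm TJ}_q(\beta)+{\rm CS}(\beta)+{\rm FK}_\nu(\beta)\text{ for some }\nu>0\implies{\rm DUE}(\beta)
\]
holds for all spaces and forms if and only if $q\ge 2\alpha/(\alpha+4\beta)$.
\end{thm}

\begin{thm}\label{t:I3}
Let $\alpha,\beta>0$. Within the class defined by {\rm VD}$(\alpha)$, {\rm TJ}$(\beta)$ and {\rm CS}$(\beta)$, the estimate {\rm DUE}$(\beta)$ is invariant under replacing the jump measure by a comparable one if and only if $\alpha\le4\beta$.
\end{thm}

The positive statements are proved in the full setting of \cite{Cho}, with space-dependent scale functions and a localizing constant (Theorem \ref{t:main}). We stop the process on leaving a ball and absorb a weighted supremum of $P_tf$. Arguments of this kind appear in \cite{BGK09,GH14}, and the idea of interpolating between two bounds for the long jumps is taken from \cite{Cho}. The gain comes from the choice of the second bound. Symmetry of $J$ gives an $L^2$ bound for the long-jump term, and the Faber--Krahn inequality converts it into a bound for its potential with no loss in the exponent. No truncated forms are needed. The main external input is Cho's derivation of the survival estimate, which builds on \cite{GHHa}.

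Our examples are perturbations of isotropic forms on ultrametric spaces; see \cite{BGPW,BGHH} for such forms. As in Cho's example, the process makes an early jump into a region of small volume. To reach the borderline we let it do so at many scales at once. The instability example adds a second sheet, into which mass leaks at a rate of Hardy type. It is similar in spirit to Lyons' proof that the Liouville property is unstable \cite{Ly87}.

Section \ref{s:2} contains the framework and the general theorems, and Section \ref{s:3} the preliminaries. Section \ref{s:4} shows that the Faber--Krahn exponent improves itself. Section \ref{s:5} gives a criterion for the diagonal bound. The main results are proved in Section \ref{s:6}, and Section \ref{s:7} gives an application.

\smallskip
\emph{Notation.} The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For $B=B(x,r)$ we write $kB=B(x,kr)$. The conjugate exponent of $q$ is $q'$. Inequalities between $L^p$ functions hold almost everywhere.

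\section{Framework and main results}\label{s:2}

Let $(M,d)$ be a locally compact separable metric space with precompact balls, and $\mu$ a Radon measure of full support. Let $(\sE,\sF)$ be a regular Dirichlet form on $L^2(M,\mu)$ without killing part:
\[
\sE(f,f)=\sE^{(L)}(f,f)+\int_{M\times M}(f(x)-f(y))^2J(dx,dy).
\]
Here $\sE^{(L)}$ is strongly local, with energy measure $\Gamma^{(L)}$, and $J$ is symmetric. For open $D$, the part of the form on $D$ has domain $\sF^D$, semigroup $P^D_t$ and bottom of the spectrum $\lambda_1(D)$. We write $P_t=P^M_t$.

Fix $T_0\in(0,\infty]$ and a \emph{scale function} $\phi$. This is a positive Borel function on $M\times(0,\infty)$, continuous and strictly increasing in the second variable, such that $\phi(y,r)\le C\phi(x,r)$ when $d(x,y)\le r$, and
\[
c(R/r)^{\beta_1}\le \phi(x,R)/\phi(x,r)\le C(R/r)^{\beta_2},\qquad 0<r\le R,
\]
for some $0<\beta_1\le\beta_2$. Put
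\[
B_t(x)=B(x,\phi^{-1}(x,t)),\qquad v(x,t)=\mu(B_t(x)).
\]
We assume VD throughout, and fix $a>0$ and $a_0\in[0,a]$ such that, for $0<t\le T$,
\begin{align}
v(x,T)&\le C(T/t)^{a}v(x,t),\label{e:a}\\
v(x,T)&\ge c(T/t)^{a_0}v(x,t)\quad\text{if }\phi^{-1}(x,T)<\operatorname{diam}M.\label{e:a0}
\end{align}
Under VD$(\alpha)$ one may take $a=\alpha/\beta_1$. The choice $a_0=0$ is always allowed. Under reverse doubling with exponent $\alpha_0$, denoted RVD$(\alpha_0)$, one may take $a_0=\alpha_0/\beta_2$.

The following conditions are those of \cite{Cho}.

\begin{defn}
(i) TJ$(\phi)$: $J(dx,dy)=J(x,dy)\mu(dx)$ for a kernel with $J(x,B(x,r)^c)\le C/\phi(x,r)$ for all $x,r$.

(ii) TJ$_q(\phi)$, $q>1$: $J(x,dy)=J(x,y)\mu(dy)$, and for all $x,r$,
\[
\|J(x,\cdot)\|_{L^q(B(x,r)^c)}\le CV(x,r)^{-1/q'}/\phi(x,r).
\]
By TJ$_1(\phi)$ we mean TJ$(\phi)$, so no density is required for $q=1$.

(iii) IJ$_{2,\gamma}(\phi)$: for all $x$ and $0<t\le T$,
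\[
\int_{2B_T(x)\setminus B_T(x)}v(y,t)^{-1/2}J(x,dy)\le CT^{-1}(T/t)^\gamma v(x,t)^{-1/2}.
\]
\end{defn}

\begin{defn}
(i) WFK$_\nu(\phi)$: there are $c>0$, $C'\ge0$ and $\delta\in(0,1)$ such that for all $x$, $t<\delta T_0$ and non-empty open $D\subset B_t(x)$,
\[
\lambda_1(D)\ge ct^{-1}\big[(v(x,t)/\mu(D))^\nu-C'\big].
\]
If $C'=0$, the condition is called FK$_\nu(\phi)$.

(ii) CS$(\phi)$: let $B_0\subset B_1\subset B_2$ be balls with centre $x_0$ and radii $R<R+r<R'<\phi^{-1}(x_0,T_0)$, and let $f$ be the sum of a constant and a bounded element of $\sF$. Then there is $\varphi\in\sF$ with $\one_{B_0}\le\varphi\le\one_{B_1}$ and
\begin{align*}
&\int_{B_1}f^2d\Gamma^{(L)}(\varphi,\varphi)+\int_{B_2\times B_2}f(x)^2(\varphi(x)-\varphi(y))^2dJ\\
&\quad\le C\int_{B_1}\varphi^2d\Gamma^{(L)}(f,f)+C\int_{B_1\times B_1}\varphi(x)^2(f(x)-f(y))^2dJ+\sup_{z\in B_2}\frac{C}{\phi(z,r)}\int_{B_2}f^2d\mu .
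\end{align*}
\end{defn}

\begin{defn}
(i) SE$(\phi)$: there is $\eps_0\in(0,1)$ such that $P^B_s\one_B\ge\eps_0$ on $\frac14B$ whenever $B=B_t(x)$, $t<T_0$ and $s\le\eps_0t$.

(ii) DUE$(\phi)$: there is a pointwise defined heat kernel in the sense of \cite{GHH21,Cho}, and for every $k\ge1$ we have $p(t,x,x)\le C(k)/v(x,t)$ for all $x\in M$ and $t<kT_0$. Such a kernel is symmetric and satisfies the semigroup identity at every point.
\end{defn}

When $\phi(x,r)=r^\beta$ and $T_0=\infty$, we write $(\beta)$ in place of $(\phi)$.

\begin{thm}\label{t:main}
Assume {\rm TJ}$(\phi)$, {\rm WFK}$_\nu(\phi)$ and {\rm CS}$(\phi)$, and put $\nu_*=\max\{\nu,1/a\}$. Then {\rm DUE}$(\phi)$ and {\rm SE}$(\phi)$ hold in each of the following cases.
\begin{enumerate}
\item[\rm(1)] {\rm IJ}$_{2,\gamma}(\phi)$ holds and $(1-2\nu_*)\gamma<1$.
\item[\rm(2)] {\rm TJ}$_q(\phi)$ holds for some $q\in[1,2)$, and the number
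\[
\Theta=(a-a_0)\Big(\frac12-\nu_*\Big)-\frac a{q'}
\]
satisfies either $\Theta<1$, or $\Theta=1$ and $a_0=0$.
\item[\rm(3)] Either $a\le4$, or $T_0=\infty$ and $\nu\ge1/4$.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:main}
Assume {\rm VD}$(\alpha)$ with $\alpha\le4\beta_1$, and {\rm TJ}$(\phi)$. Then
\[
{\rm WFK}_\nu(\phi)\text{ for some }\nu>0\ +\ {\rm CS}(\phi)\iff{\rm DUE}(\phi)+{\rm SE}(\phi).
\]
\end{cor}

\begin{remark}
Case (1) contains \cite[Theorem 2.9(ii)]{Cho}, because $(1+\nu)(1-2\nu)<1-\nu$. Theorem 2.14 of \cite{Cho} assumes TJ$_q(\phi)$ and $(1-\nu)\gamma'<1+\nu$, where $\gamma'=\frac12[(2/q-1)a-a_0]_+$. Since $a-a_0\ge2\gamma'$, this gives $\Theta\le(1-2\nu)\gamma'<1$, so that theorem is contained in case (2). For $q\ge2$, note that TJ$_q(\phi)$ implies TJ$_{\tilde q}(\phi)$ for $1\le\tilde q\le q$ \cite[Proposition 3.1]{GHHb}, and that $\Theta<1$ for $\tilde q$ close to $2$.
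\end{remark}

The next two theorems show that these ranges cannot be enlarged.

\begin{thm}\label{t:sharp}
Let $\beta>0$, $q\in[1,2)$ and $0<a_0<a$ satisfy
\begin{equation}\label{e:crit}
(a-a_0)\Big(\frac12-\frac1a\Big)-\frac a{q'}\ge1 .
\end{equation}
There are an unbounded space with {\rm VD}$(a\beta)$ and {\rm RVD}$(a_0\beta)$, and a pure-jump form on it with a jump density, such that {\rm TJ}$(\beta)$, {\rm TJ}$_q(\beta)$, {\rm FK}$_{1/a}(\beta)$, {\rm CS}$(\beta)$ and {\rm IJ}$_{2,(a-a_0)/2}(\beta)$ hold but {\rm DUE}$(\beta)$ fails.
\end{thm}

\begin{thm}\label{t:unstable}
Let $\beta>0$, $a>4$ and $\eps>0$. There are an unbounded space with {\rm VD}$(a\beta)$ and {\rm RVD}$(\alpha_0)$ for some $\alpha_0>0$, and two pure-jump forms on it with the same domain and with densities
\[
J\le J'\le(1+\eps)J,
\]
such that both satisfy {\rm TJ}$(\beta)$, {\rm FK}$_{1/a}(\beta)$, {\rm CS}$(\beta)$ and {\rm SE}$(\beta)$, while {\rm DUE}$(\beta)$ holds for $J'$ and fails for $J$.
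\end{thm}

\section{Preliminaries}\label{s:3}

By VD and the properties of $\phi$, if $d(x,y)\le Kr$ and $t=\phi(x,r)$, then
\begin{equation}\label{e:comp}
\phi(y,r)\asymp t,\qquad v(y,t)\asymp V(y,r)\asymp V(x,r)=v(x,t),
\end{equation}
with constants depending on $K$. We use the following known results.

\begin{prop}\label{p:known}
{\rm(i) \cite[Lemma 5.7, Proposition 5.9]{Cho}} Under {\rm VD}, the conditions {\rm TJ}$(\phi)$, {\rm WFK}$_\nu(\phi)$ and {\rm CS}$(\phi)$ imply {\rm SE}$(\phi)$.

{\rm(ii) \cite[Theorem 2.9(i)]{Cho}} Under {\rm VD}$(\alpha)$ and {\rm TJ}$(\phi)$, {\rm DUE}$(\phi)$ implies {\rm WFK}$_{\beta_1/\alpha}(\phi)$, and {\rm SE}$(\phi)$ implies {\rm CS}$(\phi)$.

{\rm(iii) \cite[Theorem 2.2]{GHH21}} Let $\mathcal U$ be a countable open cover of $M$. Suppose that $\|P_tf\|_{L^\infty(U)}\le\Phi(U,t)\|f\|_2$ for all $U\in\mathcal U$, $t>0$ and $f\in L^2$. Then a pointwise defined heat kernel exists, and $\|p(t,x,\cdot)\|_2\le\Phi(U,t)$ for $x\in U$.
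\end{prop}

Let $X$ be the Hunt process of $(\sE,\sF)$, and $\tau_U$ its exit time from an open set $U$. We use standard facts from \cite{FOT,CF12}. Since there is no killing part, $X$ does not die inside a bounded set. For Borel $f\in L^2$, the function $x\mapsto\E_x[f(X_t);t<\tau_U]$ is a quasi-continuous version of $P^U_tf$. Hence a bound for it that holds a.e.\ on an open set holds there outside a polar set.

Assume TJ$(\phi)$ and write $Jg(x)=\int g(y)J(x,dy)$. The jump intensity of $X$ is $2J(x,dy)$. So if $U$ is bounded and open, and $g_s(y)\ge0$ is jointly Borel and vanishes for $y\in\overline U$, the L\'evy system formula gives
\begin{equation}\label{e:levy}
\E_x[g_{\tau_U}(X_{\tau_U});\tau_U\le T]=2\int_0^TP^U_s(Jg_s)(x)\,ds\quad\text{for a.e. }x\in U.
\end{equation}
By symmetry of $J$, changing $g$ on a null set changes $Jg$ only on a null set.

The next lemma is the usual chaining argument.

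\begin{lem}\label{l:exit}
Assume {\rm TJ}$(\phi)$ and {\rm SE}$(\phi)$. For every $\eta>0$ there is $\eps\in(0,1/2)$ such that, for all $B=B_t(x_0)$ with $t<T_0$,
\[
\PP_x(\tau_B\le\eps t)\le\eta\quad\text{for a.e. }x\in\tfrac12B.
\]
\end{lem}

\begin{proof}
Let $r$ be the radius of $B$ and $\rho=r/(8n)$. If $n$ is large, then $c_nt\le\phi(z,\rho)\le t$ for all $z\in B$. Let $\eps\le\eps_0c_n$. Cover $B$ by countably many balls $B(z_i,\rho/4)$ with $z_i\in B$, and apply SE$(\phi)$ to the balls $B(z_i,\rho)$. This gives $\PP_x(\tau_{B(x,2\rho)}\le\eps t)\le1-\eps_0$ for all $x\in B$ outside a polar set.

Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first time after $\sigma_k$ at which $X$ leaves $B(X_{\sigma_k},2\rho)$. By TJ$(\phi)$, a jump of length at least $\rho$ occurs by time $\eps t\wedge\tau_B$ with probability at most $C\eps/c_n$. Without such a jump, each step up to that time has length at most $3\rho$. In that case, for a start in $\frac12B$, the event $\tau_B\le\eps t$ forces $\sigma_n\le\eps t$ and $X_{\sigma_0},\dots,X_{\sigma_{n-1}}\in B$. By the strong Markov property,
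\[
\PP_x(\tau_B\le\eps t)\le(1-\eps_0)^n+C\eps/c_n.
\]
Choose first $n$ and then $\eps$.
\end{proof}

\section{Faber--Krahn type inequalities}\label{s:4}

\begin{lem}\label{l:ultra}
Assume {\rm WFK}$_\nu(\phi)$. Let $B=B_t(x_0)$ with $t<\delta T_0$, and $v_0=\mu(B)$.

{\rm(i)} For $0<s\le t$ and $p\in[1,\infty]$, we have $\|P^B_sf\|_\infty\le C\big((t/s)^{1/\nu}/v_0\big)^{1/p}\|f\|_p$.

{\rm(ii)} Let $p\ge1$ and $p\nu<1$. If $\|h_s\|_{L^\infty(B)}\le K_\infty$ and $\|h_s\|_{L^p(B)}\le K_p$ for all $s$, then
\[
\int_0^tP^B_sh_s\,ds\le Ct\,K_\infty^{1-p\nu}K_p^{p\nu}v_0^{-\nu}.
\]
\end{lem}

\begin{proof}
(i) We follow \cite{GH14}. Let $0\le f\in\sF\cap C_c(B)$ with $\|f\|_1=1$, and put $l=\|f\|_2^2/4$. Then $\mu(f>l)\le1/l$ and $\|(f-l)_+\|_2^2\ge\|f\|_2^2/2$. Applying WFK$_\nu(\phi)$ to $\{f>l\}$ gives the Nash inequality
\[
\|f\|_2^{2+2\nu}\le Ctv_0^{-\nu}\big(\sE(f,f)+t^{-1}\|f\|_2^2\big)\|f\|_1^{2\nu},
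\]
which extends to $\sF^B$. By \cite[Theorem 2.1]{CKS87}, $\|P^B_s\|_{1\to\infty}\le C(t/s)^{1/\nu}v_0^{-1}e^{s/t}$. Now interpolate with the $L^\infty$ contraction.

(ii) By (i), the integrand is at most $CK_\infty\min\{1,(s_*/s)^{1/(p\nu)}\}$, where $s_*=t(K_p/K_\infty)^{p\nu}v_0^{-\nu}$. Its integral over $(0,\infty)$ is $CK_\infty s_*/(1-p\nu)$.
\end{proof}

\begin{prop}\label{p:self}
Assume {\rm TJ}$(\phi)$, {\rm SE}$(\phi)$ and {\rm WFK}$_\nu(\phi)$.

{\rm(i)} {\rm WFK}$_{1/a}(\phi)$ holds.

{\rm(ii)} If $T_0=\infty$, then \eqref{e:a} holds with $1/\nu$ in place of $a$.
\end{prop}

\begin{proof}
(i) Let $D\subset B_T(x_0)$ with $T<\delta T_0$. For a large constant $K$, put $t=T(K\mu(D)/v(x_0,T))^{1/a}$. If $t>T$, the required inequality is trivial with $C'=K^{1/a}$.

Suppose that $t\le T$, and take $\eps$ from Lemma \ref{l:exit} with $\eta=1/4$. For $z\in D$, \eqref{e:a} and \eqref{e:comp} give $v(z,t)\ge cK\mu(D)$. Hence, by Lemma \ref{l:ultra}(i), on $\frac12B_t(z)$ we have
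\[
P^D_{\eps t}\one_D\le\tfrac14+P^{B_t(z)}_{\eps t}\one_D\le\tfrac14+C\eps^{-1/\nu}/K\le\tfrac12
\]
if $K$ is large. Countably many of these balls cover $D$. Thus $P^D_{\eps t}$ has norm at most $1/2$ on $L^\infty$, and by symmetry on $L^2$. Therefore $\lambda_1(D)\ge(\log2)/(\eps t)$, as required.

(ii) For $t\le T$, SE$(\phi)$ and Lemma \ref{l:ultra}(i) give
\[
\eps_0\le\|P^{B_T(x)}_{\eps_0t}\one_{B_t(x)}\|_\infty\le C(T/t)^{1/\nu}v(x,t)/v(x,T).\qedhere
\]
\end{proof}

\section{Upper estimates for the semigroup}\label{s:5}

Call a jointly Borel family $g_s\ge0$ \emph{$(t,N)$-admissible} if, for every $s$,
\[
\|g_s\|_2\le1\qquad\text{and}\qquad g_s\le Nv(\cdot,t)^{-1/2}.
\]

\begin{prop}\label{p:crit}
Assume {\rm TJ}$(\phi)$, {\rm SE}$(\phi)$ and {\rm WFK}$_\nu(\phi)$. Suppose that there are $C>0$ and $\kappa\in[0,1)$ such that
\begin{equation}\label{e:far}
\int_0^{\eps t}P^B_sJ(\one_{(2B)^c}g_s)\,ds\le C(N^\kappa+\eps N)\,v(x_0,t)^{-1/2}\quad\text{on }B
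\end{equation}
for all $B=B_t(x_0)$ with $t<\delta T_0$, all $\eps\in(0,1/2)$ and $N\ge1$, and all $(t,N)$-admissible families. Then {\rm DUE}$(\phi)$ holds.
\end{prop}

\begin{proof}
Fix a finite $T<\delta T_0$, a bounded open set $D$, and $0\le f\in C_c(M)$ with $\|f\|_2\le1$. Put
\[
u_t(x)=\E_x[f(X_t);t<\tau_D],\qquad N=1\vee\sup_{0<t\le T}\|v(\cdot,t)^{1/2}u_t\|_\infty .
\]
Since $f$ and $D$ are bounded, $N$ is finite.

Let $t\le T$, $B=B_t(x_0)$, $v_0=\mu(B)$ and $\tau=\tau_B$. By \eqref{e:a}, the family $(u_{t-s})_{s\le t/2}$ is $(t,CN)$-admissible. By \eqref{e:comp},
\begin{equation}\label{e:near}
u_s\le CNv_0^{-1/2}\quad\text{on }2B,\qquad t/2\le s\le t.
\end{equation}
Each $u_s$ is quasi-continuous, and $s\mapsto u_s(x)$ is right-continuous. Considering rational $s$ and $s=t$, we see that \eqref{e:near} holds for all these $s$ outside a single polar set.

Let $\eta>0$, and take $\eps\le\eta$ as in Lemma \ref{l:exit}. The strong Markov property at $\tau\wedge\eps t$ gives
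\begin{align*}
u_t(x)\le P^B_{\eps t}u_{t-\eps t}(x)&+\E_x[u_{t-\tau}(X_\tau);\tau\le\eps t,\,X_\tau\in2B]\\
&+\E_x[u_{t-\tau}(X_\tau);\tau\le\eps t,\,X_\tau\notin2B].
\end{align*}
We bound the first term by Lemma \ref{l:ultra}(i), the second by \eqref{e:near} and Lemma \ref{l:exit}, and the third by \eqref{e:levy} and \eqref{e:far}. On $\frac12B$ we obtain
\[
u_t\le C\big(\eps^{-1/(2\nu)}+\eta N+N^\kappa\big)v_0^{-1/2}.
\]
Countably many such half-balls cover $M$, so by \eqref{e:comp},
\[
N\le1+C_1(\eps^{-1/(2\nu)}+\eta N+N^\kappa),
\]
with $C_1$ independent of $\eta,T,D,f$. Take $\eta=1/(2C_1)$. Since $\kappa<1$, it follows that $N\le C$.

Letting $D\uparrow M$ and using density, we get
\begin{equation}\label{e:2inf}
|P_tf|\le Cv(\cdot,t)^{-1/2}\|f\|_2,\qquad f\in L^2,
\end{equation}
for $t<\delta T_0$. Writing $P_t=P_{\delta t/k}P_{t-\delta t/k}$ extends this to $t<kT_0$, with $C=C(k)$. Apply Proposition \ref{p:known}(iii) to a countable base of balls, with $\Phi(U,t)=\|P_t\|_{L^2\to L^\infty(U)}$. Given $x$ and $t$, choose $U$ with $x\in U\subset B_t(x)$. Then $p(t,x,x)=\|p(t/2,x,\cdot)\|_2^2\le C(k)/v(x,t)$ for $t<kT_0$.
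\end{proof}

Conversely, DUE$(\beta)$ implies \eqref{e:2inf} for all $t>0$, by the Cauchy--Schwarz inequality.

\section{Proofs of main results}\label{s:6}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:main}}

\begin{proof}[Proof of Theorem \ref{t:main}]
Condition SE$(\phi)$ holds by Proposition \ref{p:known}(i). By Proposition \ref{p:self}(i), we may assume that $\nu=\nu_*$. We verify \eqref{e:far}.

Let $B=B_t(x_0)=B(x_0,r)$ and $v_0=\mu(B)$, and let $g_s$ be $(t,N)$-admissible. For $k\ge1$ put
\[
A_k=2^{k+1}B\setminus2^kB,\qquad T_k=\phi(x_0,2^kr),\qquad V_k=\mu(2^kB),
\]
\[
h_{k,s}=\one_BJ(\one_{A_k}g_s),\qquad I_k=\int_0^tP^B_sh_{k,s}\,ds.
\]
Note that $T_k/t\ge c2^{k\beta_1}$. It suffices to show that $\sum_kI_k\le CN^\kappa v_0^{-1/2}$ for some $\kappa<1$.

Assume TJ$_q(\phi)$ with $q\in[1,2)$; in case (1) take $q=1$. Define
\[
\frac1p=\frac12-\frac1{q'},\qquad \omega_k=T_k^{-1}V_k^{-1/q'}.
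\]
For $z\in B$ and $y\in A_k$ we have $2^{k-1}r\le d(z,y)<2^{k+2}r$. By TJ$_q(\phi)$ at $z$ and \eqref{e:comp}, the operator $J$ maps $L^{q'}(A_k)$ to $L^\infty(B)$ with norm at most $C\omega_k$. By TJ$_q(\phi)$ at $y$ and symmetry, it maps $L^1(A_k)$ to $L^q(B)$ with the same bound. By interpolation it maps $L^2(A_k)$ to $L^p(B)$, and so
\begin{equation}\label{e:Lp}
\|h_{k,s}\|_p\le C\omega_k .
\end{equation}

\emph{Case} (1). Here $p=2$ and $\omega_k=1/T_k$. Condition WFK$_\nu(\phi)$ persists when $\nu$ is decreased, so we may assume that $\nu<1/2$ while keeping $(1-2\nu)\gamma<1$. For $z\in B$, apply IJ$_{2,\gamma}(\phi)$ at $z$ with the times $\phi(z,r)\le\phi(z,2^ir)$, $i=k-1,k,k+1$. The three annuli cover $A_k$, and $\phi(z,r)\asymp t$. Hence
\[
\|h_{k,s}\|_\infty\le CNT_k^{-1}(T_k/t)^\gamma v_0^{-1/2}.
\]
Together with \eqref{e:Lp} and Lemma \ref{l:ultra}(ii), this gives
\[
I_k\le CN^{1-2\nu}(T_k/t)^{(1-2\nu)\gamma-1}v_0^{-1/2}.
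\]
The series converges geometrically, and \eqref{e:far} holds with $\kappa=1-2\nu$.

\emph{Case} (2). We can write $\Theta=a(1/p-\nu)-a_0(1/2-\nu)$, which is at most $0$ when $\nu=1/p$. So if $\nu\ge1/p$, we may replace $\nu$ by a number slightly below $1/p$ for which $\Theta<1$. Thus we assume that $p\nu<1$, and put $\kappa=2/p-2\nu\in(0,1)$.

On $A_k$ we have $v(\cdot,t)\ge c(t/T_k)^aV_k$, by \eqref{e:a} and \eqref{e:comp}. Since $\|g_s\|_2\le1$ and $1-2/q'=2/p$,
\[
\|h_{k,s}\|_\infty\le C\omega_k\|g_s\|_{L^\infty(A_k)}^{2/p}\le C\omega_k\big(N(T_k/t)^{a/2}V_k^{-1/2}\big)^{2/p}.
\]
By \eqref{e:Lp} and Lemma \ref{l:ultra}(ii),
\begin{equation}\label{e:Ik}
I_k\le CN^\kappa\Big(\frac{T_k}t\Big)^{a(1/p-\nu)-1}\Big(\frac{v_0}{V_k}\Big)^{1/2-\nu}v_0^{-1/2}.
\end{equation}
Only indices with $A_k\neq\emptyset$ contribute. For these, $2^{k-1}r<\operatorname{diam}M$, so \eqref{e:a0} gives $V_k\ge c(T_k/t)^{a_0}v_0$. Hence $I_k\le CN^\kappa(T_k/t)^{\Theta-1}v_0^{-1/2}$, which is summable if $\Theta<1$.

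Now let $\Theta=1$ and $a_0=0$. Then the power of $T_k/t$ in \eqref{e:Ik} is zero. If $y\in A_k$, the ball $B(y,2^{k-1}r)$ lies in $2^{k+2}B\setminus2^{k-1}B$ and has measure at least $c_1V_{k+2}$. Thus $V_{k-1}\le(1-c_1)V_{k+2}$ whenever $A_k\ne\emptyset$. If $k_1<k_2<\cdots$ are the contributing indices, it follows that $V_{k_i}\ge(1-c_1)^{-\lfloor(i-1)/3\rfloor}v_0$. Since $\nu<1/2$, the bounds \eqref{e:Ik} are again summable.

\emph{Case} (3). If $a\le4$, apply case (2) with $q=1$ and $a_0=0$, for which $\Theta\le a/2-1\le1$. If $T_0=\infty$ and $\nu\ge1/4$, Proposition \ref{p:self}(ii) allows us to take $a=1/\nu\le4$.
\end{proof}

Corollary \ref{c:main} follows from case (3) and Proposition \ref{p:known}(ii).

\subsection{Proof of Theorem \ref{t:sharp}}

Fix $\beta>0$ and $0<a_0<a$. Take an integer $b\ge3$ with $b^{-a}+b^{-a_0}\le1/2$ and $b^{a_0}+2\le b^a$. There is a finite probability vector $(\pi_0,\pi_1,\dots)$ with
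\[
\pi_0=b^{-a_0},\qquad\pi_1=b^{-a},\qquad b^{-a}\le\pi_i\le b^{-a_0}\ \text{ for all }i.
\]
Indeed, split the remaining mass $w\ge1/2$ into $\lceil wb^{a_0}\rceil$ equal parts.

Let $\X$ be the set of sequences $(x_i)_{i\in\mathbb Z}$ in this alphabet with $x_i=0$ for all sufficiently negative $i$. The \emph{$n$-cell} of $x$ is $[x]_n=\{y:y_i=x_i\text{ for all }i\le n\}$. Define
\[
\mu([x]_n)=\pi_0^n\prod_{i\le n}\frac{\pi_{x_i}}{\pi_0},\qquad d(x,y)^\beta=\inf\{b^{-n}:[x]_n=[y]_n\}.
\]
Then $d$ is an ultrametric, cells are compact and open, and $B(x,t^{1/\beta})=[x]_n$ for $b^{-n}<t\le b^{1-n}$. Since $\mu([x]_{n+1})=\pi_{x_{n+1}}\mu([x]_n)$, both VD$(a\beta)$ and RVD$(a_0\beta)$ hold. There are infinitely many $0$-cells; fix distinct ones $Q_1,Q_2,\dots$. For a $0$-cell $Q$ and a finite word $w$, let $Q[w]$ be the cell of those $x\in Q$ for which $x_1x_2\cdots$ begins with $w$.

Put
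\[
J_0(x,y)=\frac12\sum_{n\in\mathbb Z}\frac{b^n\one_{[x]_n}(y)}{\mu([x]_n)}\asymp\frac1{d(x,y)^\beta V(x,d(x,y))}.
\]
The energy of $f$ for this kernel is $\sum_nb^n\|f-E_nf\|_2^2$, where $E_n$ averages over $n$-cells.

\begin{lem}\label{l:model}
Let $J\ge J_0$ be a symmetric density satisfying {\rm TJ}$(\beta)$. The closure of its energy form on the span of the indicators of cells is a regular Dirichlet form. It satisfies {\rm FK}$_{1/a}(\beta)$, with a constant independent of $J$, as well as {\rm CS}$(\beta)$, {\rm SE}$(\beta)$ and {\rm IJ}$_{2,(a-a_0)/2}(\beta)$. If $U$ is compact and open and $J(\cdot,U^c)\le K$ on $U$, then
\begin{equation}\label{e:stay}
P^U_s\one_U\ge e^{-2Ks}\quad\text{on }U.
\end{equation}
\end{lem}

\begin{proof}
Indicators of cells have finite energy by TJ$(\beta)$. Their span is stable under normal contractions and uniformly dense in $C_c(\X)$, and the form is closable by Fatou's lemma. So the closure is a regular Dirichlet form.

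Let $D$ be a non-empty open subset of an $n$-cell $B$. Let $i$ be the largest integer such that every $i$-cell meeting $B$ has measure at least $2\mu(D)$. Then $i\ge n-1$, and maximality gives $b^{-a(i+1-n)}\mu(B)<2\mu(D)$. For $f\in\sF^D$, the Cauchy--Schwarz inequality gives $\|E_if\|_2^2\le\|f\|_2^2/2$. Hence
\[
\lambda_1(D)\ge b^i/2\ge cb^n(\mu(B)/\mu(D))^{1/a}.
\]

For CS$(\beta)$, take $\varphi=\one_{B(x_0,R+r/2)}$. By the ultrametric inequality, $\varphi(x)\ne\varphi(y)$ forces $d(x,y)\ge r/2$. So $\int(\varphi(x)-\varphi(y))^2J(x,dy)\le Cr^{-\beta}$.

For $y\in2B_T(x)$ and $t\le T$ we have $v(y,t)\ge c(t/T)^av(x,T)\ge c(t/T)^{a-a_0}v(x,t)$. With TJ$(\beta)$, this gives IJ$_{2,(a-a_0)/2}(\beta)$.

Finally, the generator of the part on $U$ maps $\one_U$ to $-2J(\cdot,U^c)$. Thus $\partial_sP^U_s\one_U\ge-2KP^U_s\one_U$, which gives \eqref{e:stay}. Applying \eqref{e:stay} to balls gives SE$(\beta)$.
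\end{proof}

Write $\chi(E,F)=\one_{E\times F}+\one_{F\times E}$.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
For $1\le k\le m$ put $\ell_k=\lceil k(1-a_0/a)\rceil$ and
\[
W_{m,k}=Q_m[0^{m-k}],\qquad Y_{m,k}=Q_m[0^{m-k}1^k],\qquad A_{m,k}=Q_m[0^m1^{\ell_k}].
\]
For fixed $m$, the cells $Y_{m,k}$ are disjoint and the cells $A_{m,k}$ decrease in $k$. The smallest cell containing $A_{m,k}$ and $Y_{m,k}$ is $W_{m,k}$. With $v_m=\mu(Q_m[0^m])$,
\[
\mu(A_{m,k})\le\mu(Y_{m,k})=b^{-(a-a_0)k}v_m=b^{-ak}\mu(W_{m,k}).
\]
Define
\[
J=J_0+\sum_{m\ge1}\sum_{k=1}^m\frac{b^{m-k}\,\chi(A_{m,k},Y_{m,k})}{\mu(W_{m,k})^{1/q'}\mu(Y_{m,k})^{1/q}}.
\]
Given $x$ and $n$, at most one term of the double sum is non-zero on $\{x\}\times([x]_n\setminus[x]_{n+1})$. For that term, $m-k=n$ and $W_{m,k}=[x]_n$. Hence
\[
\|J(x,\cdot)\|_{L^q([x]_n\setminus[x]_{n+1})}\le Cb^n\mu([x]_n)^{-1/q'}.
\]
Summing over $n$ gives TJ$_q(\beta)$, and also TJ$(\beta)$ after H\"older's inequality. Lemma \ref{l:model} gives the other required conditions.

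Fix $m$ and let $t=b^{-m}$. On $A_{m,k}$ we have $J(\cdot,Y_{m,k})\ge b^{m-k-ak/q'}$. Consider paths that leave $A_{m,k}$ by time $t$ with a jump into $Y_{m,k}$, and then stay there for a time $t$. By \eqref{e:levy}, \eqref{e:stay} and TJ$(\beta)$, on $A_{m,k}$,
\[
P_t\one_{Y_{m,k}}\ge cb^{m-k-ak/q'}\int_0^t\exp(-Cb^{m+\ell_k}s)\,ds\ge cb^{-k(1+a/q'+(a-a_0)/a)}.
\]
By \eqref{e:crit}, it follows that $\mu(Y_{m,k})^{-1/2}P_t\one_{Y_{m,k}}\ge cv_m^{-1/2}$ on $A_{m,k}$. The function $f=\sum_{k\le m}\mu(Y_{m,k})^{-1/2}\one_{Y_{m,k}}$ therefore satisfies
\[
\|f\|_2=\sqrt m,\qquad P_tf\ge cm\,v_m^{-1/2}\quad\text{on }A_{m,m}.
\]
Since $v(\cdot,t)\asymp v_m$ on $A_{m,m}$, this contradicts \eqref{e:2inf} for large $m$.
\end{proof}

\subsection{Proof of Theorem \ref{t:unstable}}

As $a>4$, we can choose $a_0\in(0,a)$ with $\Theta:=(a-a_0)(1/2-1/a)>1$. Then $a-a_0>2$. Let $\X$ be the space of the previous subsection.

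\paragraph{Parameters.} For each $j\ge2$ we make a construction in $Q=Q_j$. We suppress $j$ from the notation; all constants are independent of $j$. Put
\[
\theta=b^{-j},\qquad n=jb^j,\qquad L=\lfloor e^{3j/4}\rfloor,\qquad\Lambda=2n(L+1).
\]
For an integer $m$ to be chosen, put $\ell=\lceil m(1-a_0/a)\rceil$ and
\[
t_*=b^{-m},\qquad v_*=\mu(Q[0^m]),\qquad Y=Q[1^m],\qquad\Gamma=(\mu(Y)/v_*)^{1/2}=b^{-m(a-a_0)/2}.
\]
For $0\le k\le\Lambda+\ell$, let
\[
K_k=Q[0^m1^{\Lambda+\ell-k}],\qquad s_k=t_*b^{k-\Lambda-\ell},\qquad S_k=K_k\setminus K_{k-1}\quad(S_0=K_0).
\]
Then $\operatorname{diam}(K_k)^\beta=s_k$, $\mu(S_k)\asymp\mu(K_k)=v_*(s_k/t_*)^a$, and $\mu(K_\Lambda)\le\mu(Y)$. Since $\Gamma/s_0\le b^{\Lambda+1-m(\Theta-1)}$, we can fix $m$ so large that $\Gamma\le s_0$ and $\ell\ge j$.

For $k\in\mathbb Z$ define
\[
U(k)=\sum_{l=1}^L\big(e^{-\theta|k-k_l|}-e^{-j}\big)_+,\qquad k_l=(2l+1)n.
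\]
The summands have disjoint supports. So $0\le U\le1$, and $U$ vanishes outside $(2n,\Lambda)$ and at all multiples of $2n$.

\paragraph{The space and the kernels.} Let $M=\X\times\{1,2\}$, with the measure $\mu$ on each sheet, and write $E^\sigma=E\times\{\sigma\}$. Within a sheet, use the metric $d$. The distance from $(x,1)$ to $(y,2)$ is $d(x,y)\vee\zeta(x)$, where $\zeta=s_0^{1/\beta}$ on each $Q_j$, $j\ge2$, and $\zeta=1$ elsewhere. This is an ultrametric. Balls in $M$ have between one and two times the volume of the corresponding balls in $\X$, so VD$(a\beta)$ and RVD$(a_0\beta)$ hold.

Let $H=\theta U(k)/s_k$ on $S_k^1$, and $H=0$ elsewhere. Thus $\Gamma H\le\one_{K^1_\Lambda}$. Let $J_0$ act within each sheet. For $\lambda>0$ define $J^\lambda=J_1^\lambda+J_2$, where
\begin{align*}
J_1^\lambda&=J_0+\sum_{j\ge2}\bigg(\lambda\sum_{k=1}^{\Lambda}\frac{\chi(S_k^1,S_{k+j}^2)}{2s_{k+j}\mu(S_{k+j})}+\sum_{l=1}^L\frac{\chi(S^1_{2nl},S^2_{2nl})}{2s_{2nl}\mu(S_{2nl})}\bigg),\\
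J_2(x,y)&=\sum_{j\ge2}\frac{\Gamma}{2\mu(Y)}\big(H(x)\one_{Y^1}(y)+\one_{Y^1}(x)H(y)\big).
\end{align*}
We have
\begin{equation}\label{e:pt}
J^\lambda_1(x,y)\le \frac{C(1+\lambda)}{d(x,y)^\beta V(x,d(x,y))}.
\end{equation}
The jumps of $J_2$ have length $1$, and $J_2(x,M)\le1/2$. Hence $J^\lambda$ satisfies TJ$(\beta)$. Lemma \ref{l:model} holds on $M$ with the same proof, the Faber--Krahn estimate being applied on each sheet.

\paragraph{A finite Markov chain.} Let $B_*=Q[0^m]\times\{1,2\}$, a ball of radius $(bt_*)^{1/\beta}$. The jump rate from $x\in S_k^\sigma$ to any other block $S_{k'}^{\sigma'}$, or to $B_*^c$, does not depend on $x$. So, on functions that are constant on each block, $P_s^{B_*}$ is the semigroup of a finite chain $Z$ with states $(k,\sigma)$. We call $k$ the \emph{level}. The moves of $Z$ are the following.
\begin{enumerate}
\item[(a)] From $(k,\sigma)$ to $(k',\sigma)$, at rate $\asymp1/s_{k'}$ if $k'>k$ and at rate $\asymp b^{-a(k-k')}/s_k$ if $k'<k$. There is also killing at rate $\asymp1/t_*$, which we regard as a jump to level $\Lambda+\ell+1$. All these rates are at most $Cb^{-|k-k'|}/s_k$.
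\item[(b)] For $1\le k\le\Lambda$, from $(k,1)$ to $(k+j,2)$ at rate $\lambda\theta/s_k$, and back at rate $\lambda\theta^a/s_{k+j}$.
\item[(c)] For $k=2nl$ with $1\le l\le L$, from $(k,1)$ to $(k,2)$ and back, at rate $1/s_k$.
\item[(d)] Killing at rate $\Gamma H\le1$.
\end{enumerate}
Let $Z^0$ be the chain with the moves (a) only, and put $G=\int_0^{t_*}P_s^{B_*}ds$. By Lemma \ref{l:ultra}(i) with $\nu=1/a$,
\begin{equation}\label{e:occ}
G\one_{S_k^\sigma}\le\int_0^\infty\min\{1,C(s_k/s)^a\}\,ds\le Cs_k,
\end{equation}
with $C$ independent of $\lambda$. The same bound holds for $Z^0$.

\begin{lem}\label{l:chain}
There are $0<\lambda_-\le1<\lambda_+$, independent of $j$, with the following properties.

{\rm(i)} If $\lambda=\lambda_+$, then $GH\le C$.

{\rm(ii)} If $\lambda=\lambda_-$, then $GH\ge ce^{j/4}$ on $S_0^1$.
\end{lem}

\begin{proof}
(i) Let $\sL$ and $\sL_0$ be the generators of $Z$ and $Z^0$. Put $R(k)=\sum_l\min\{e^{-\theta|k-k_l|},e^{-j}\}$, so that $U+R=\sum_le^{-\theta|\cdot-k_l|}$. Summing geometric series gives
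\[
\theta\sum_kR(k)\le(2j+3)Le^{-j},\qquad\theta\sum_kU(k)\le3L.
\]
Moreover,
\[
|U(k')-U(k)|\le\theta|k'-k|e^{\theta|k'-k|}(U+R)(k).
\]
Since $e^\theta\le e^{1/9}<b$, the bound in (a) yields $|\sL_0U(k)|\le C_1\theta(U+R)(k)/s_k$.

Take $\lambda_+=C_1+1$. Let $\widehat U=U$ on sheet $1$ and $\widehat U=0$ on sheet $2$. The moves (c) do not contribute to $\sL\widehat U$, since $U(2nl)=0$. Therefore
\[
-\sL\widehat U(k,1)\ge\frac{\theta U(k)}{s_k}-\frac{C_1\theta R(k)}{s_k},\qquad-\sL\widehat U(k,2)=-\frac{\lambda_+\theta^aU(k-j)}{s_k}.
\]
Apply $G$, and use $G(-\sL\widehat U)=\widehat U-P^{B_*}_{t_*}\widehat U\le1$ and \eqref{e:occ}. We get
\[
GH\le1+CjLe^{-j}+CL\theta^{a-1}\le C.
\]

(ii) Let $\lambda\le1$; the constants below do not depend on $\lambda$. Let $k\le\Lambda$. From any level below $k$, the rate of jumping to level $k$ is at least $c/s_k$. The total rate of being killed or of jumping above $k$ is at most $C/s_k$. Hence:
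\begin{itemize}
\item[$(*)$] started below level $k$, each of $Z$ and $Z^0$ reaches level $k$ by time $s_k$ with probability at least $c$.
\end{itemize}
Also, the total rate of leaving a state of level $k$ is at most $C/s_k$.

Fix $l$ and put $k=2nl$. By $(*)$ and, if needed, one move (c), the chain $Z$ started at $(0,1)$ visits $(k,1)$ by time $2s_k$ with probability at least $c$.

Next fix $k'$ with $k_l-1/\theta\le k'\le k_l$. Then $k<k'\le k+n$ and $U(k')\ge e^{-1}-e^{-2}$. Start $Z^0$ at level $k$, and let $O_i$ be the time it spends at level $i$ before time $2s_{k'}$. By $(*)$,
\[
\PP(O_{k'}\ge s_{k'})\ge c_1.
\]
We have $\E O_i\le Cs_i$ by \eqref{e:occ}, and trivially $O_i\le2s_{k+n}$. For $i<k$, reversibility and \eqref{e:occ} give $\E O_i\le Cs_k\mu(S_i)/\mu(S_k)\le Cs_ib^{-(a-1)(k-i)}$. Altogether,
\[
\E O_i\le Cs_i\,b^{-\operatorname{dist}(i,[k,k+n])}.
\]
The chain $Z$, killed on leaving sheet $1$, is $Z^0$ killed at an extra rate
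\[
w(i)\le1+(\lambda\theta+\one_{2n\mathbb Z}(i))/s_i.
\]
Since $\theta n=j$, the variable $W=\sum_iw(i)O_i$ satisfies $\E W\le C_2(1+\lambda j)$. By Markov's inequality, with probability at least $c_1/2$ we have both $O_{k'}\ge s_{k'}$ and $W\le2C_2(1+\lambda j)/c_1$.

Take $\lambda_-=\min\{1,c_1/(4C_2)\}$. Started at $(k,1)$, the chain $Z$ then spends at $(k',1)$, before time $2s_{k'}$, an expected time of at least
\[
\E[e^{-W}O_{k'}]\ge cs_{k'}e^{-j/2}.
\]
As $2s_k+2s_{k'}\le4s_\Lambda\le t_*$, the strong Markov property gives $G\one_{S^1_{k'}}\ge cs_{k'}e^{-j/2}$ on $S_0^1$. Multiply by $\theta U(k')/s_{k'}$, and sum over the at least $1/\theta$ values of $k'$ and over $l$. This gives $GH\ge cLe^{-j/2}\ge ce^{j/4}$ on $S^1_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unstable}]
\emph{Step 1: {\rm DUE}$(\beta)$ fails for $\lambda=\lambda_-$.}
On $B_*$ we have $2J^\lambda(\cdot,Y^1)\ge\Gamma H$. On $Y^1$ we have $J^\lambda(\cdot,(Y^1)^c)\le C/t_*$. By \eqref{e:levy}, \eqref{e:stay} and Lemma \ref{l:chain}(ii),
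\[
\mu(Y)^{-1/2}P_{t_*}\one_{Y^1}\ge c\mu(Y)^{-1/2}\Gamma\,GH\ge ce^{j/4}v_*^{-1/2}\quad\text{on }S_0^1.
\]
Since $v(\cdot,t_*)\asymp v_*$ on $S_0^1$, this contradicts \eqref{e:2inf} for large $j$.

\emph{Step 2: {\rm DUE}$(\beta)$ holds for $\lambda=\lambda_+$.}
Let $F(x)=\E_x\int_0^{t_*}H(X_s)ds$. This function is bounded and quasi-continuous. Let $\Phi$ be its essential supremum on $B_*$. Since $H$ vanishes off $B_*$, stopping at the entrance time of $B_*$ shows that $F\le\Phi$ outside a polar set. By \eqref{e:stay}, $\PP_x(\tau_{B_*}>t_*)\ge c$ on $B_*$. Stopping at $\tau_{B_*}$ therefore gives $\Phi\le\|GH\|_\infty+(1-c)\Phi$. By Lemma \ref{l:chain}(i), $\Phi\le C$. The semigroup property now yields
\begin{equation}\label{e:PH}
\int_0^tP_sH\,ds\le C\varrho,\qquad\varrho:=1\vee(t/t_*).
\end{equation}

We verify \eqref{e:far}. Let $B=B_t(x_0)$ and $v_0=\mu(B)$, and let $g_s$ be $(t,N)$-admissible. By \eqref{e:pt} and the Cauchy--Schwarz inequality, $J_1^\lambda(\one_{(2B)^c}g_s)\le Ct^{-1}v_0^{-1/2}$ on $B$. So $J_1^\lambda$ contributes at most $Cv_0^{-1/2}$.

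The kernel $J_2$ contributes only if $t<1$ and, for some $j$, the ball $B$ meets $K_\Lambda^1$ or $Y^1$. In that case $j$ is unique and $B$ meets only one of the two sets. Recall that every point of an ultrametric ball is a centre. If $t_*<t<1$, then
\begin{equation}\label{e:vY}
v(y,t)\asymp\mu(Y)\varrho^a\le Cv(z,t)\qquad\text{for }y\in Y^1,\ z\in Q\times\{1,2\}.
\end{equation}

Suppose that $B$ meets $K_\Lambda^1$. Then $v_0\le Cv_*\varrho^{a_0}$. By admissibility and \eqref{e:vY}, on $B$,
\[
J_2g_s\le\frac{\Gamma H}{\mu(Y)}\int_{Y^1}g_s\,d\mu\le CHv_*^{-1/2}\min\{1,N\varrho^{-a/2}\}.
\]
By \eqref{e:PH}, the contribution of $J_2$ is at most
\[
C\varrho^{1+a_0/2}\min\{1,N\varrho^{-a/2}\}v_0^{-1/2}\le CN^\kappa v_0^{-1/2},\qquad\kappa=\frac{2+a_0}a<1.
\]

Suppose that $B$ meets $Y^1$. Then $J_2g_s\le\mu(Y)^{-1}\int_{K_\Lambda^1}g_s\,d\mu$ on $B$, and we recall that $\mu(K_\Lambda)\le\mu(Y)$. If $t\le t_*$, this is at most $\mu(Y)^{-1/2}\le Cv_0^{-1/2}$. If $t>t_*$, it is at most $CNv_0^{-1/2}$, by \eqref{e:vY}. Since $t<1$, the contribution is at most $C\eps Nv_0^{-1/2}$.

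Thus \eqref{e:far} holds, and Proposition \ref{p:crit} gives DUE$(\beta)$.

\emph{Step 3.} Join $\lambda_-$ to $\lambda_+$ by a finite increasing sequence whose consecutive ratios are at most $1+\eps$. There are consecutive terms $\lambda<\lambda'$ such that DUE$(\beta)$ fails for $\lambda$ and holds for $\lambda'$. Take $J=J^\lambda$ and $J'=J^{\lambda'}$. The two forms are comparable, so their domains agree.
\end{proof}

\subsection{Proofs of Theorems \ref{t:I1}, \ref{t:I2} and \ref{t:I3}}

For Theorem \ref{t:I1}, sufficiency is given by cases (1) and (3) of Theorem \ref{t:main}. Conversely, let $\nu<1/4$ and $\gamma\ge1/(1-2\nu)$. Put $q=1$, $a=1/\nu$ and $a_0=a-2/(1-2\nu)$. Then $a_0>0$, equality holds in \eqref{e:crit}, and $(a-a_0)/2\le\gamma$. So Theorem \ref{t:sharp} provides a counterexample.

For Theorem \ref{t:I2}, let $a=\alpha/\beta$, and recall that TJ$_q(\beta)$ implies TJ$(\beta)$. The inequality $q\ge2\alpha/(\alpha+4\beta)$ is equivalent to $a(1/2-1/a)-a/q'\le1$. If it holds, apply case (2) of Theorem \ref{t:main} with $a_0=0$. If it fails, then \eqref{e:crit} holds for small $a_0>0$.

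For Theorem \ref{t:I3}, let $\alpha\le4\beta$. By Theorem \ref{t:main} and Proposition \ref{p:known}(ii), DUE$(\beta)$ is equivalent to WFK$_{\beta/\alpha}(\beta)$ within the given class. The conditions TJ$(\beta)$, CS$(\beta)$ and WFK$_{\beta/\alpha}(\beta)$ are all unaffected by passing to a comparable jump measure. For $\alpha>4\beta$, apply Theorem \ref{t:unstable}. \qed

\section{An application}\label{s:7}

Let $\phi$ be a scale function on $\R^d$ with $\beta_2<2$. Consider a pure-jump form on $L^2(\R^d)$, with the compactly supported Lipschitz functions as a core, that satisfies TJ$(\phi)$ and WFK$_\nu(\phi)$ for some $\nu>0$. Then CS$(\phi)$ holds by \cite[Lemma 3.2]{Cho}. Case (2) of Theorem \ref{t:main}, with $q=1$, $a=d/\beta_1$ and $a_0=d/\beta_2$, gives DUE$(\phi)$ whenever
\[
(d-2\beta_1)\Big(\frac1{\beta_1}-\frac1{\beta_2}\Big)<2 .
\]
In particular, there is no restriction when $d\le4\beta_1$. This applies to the operators of variable order in \cite[Theorem 9.1(i)]{Cho}, where the stronger condition $(d-\beta_1)(1/\beta_1-1/\beta_2)<2+2\beta_1/d$ was required.

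\end{document}
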